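# Exact Bose-Hubbard dynamics of massive-vortex Josephson junctions in the small-core limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that two co-rotating vortices with filled cores behave as a Bosonic Josephson Junction (BJJ). The available two-mode model freezes the vortices and needs a fitted interaction parameter. We derive the junction equations from the coupled Gross-Pitaevskii equations in a hard-wall disk that is large compared with the healing length, leaving the vortices free to move, deform and emit sound. The error is exponentially small, and plasma oscillations, $\pi$ oscillations and self-trapping are followed for exponentially many periods. No parameter is fitted. The tunneling amplitude obeys a Bessel law in the vortex distance, instead of a Gaussian one, and the on-site interaction is screened by a universal function of a single coupling. The theorem also covers small necklaces of up to six vortices, which realize a Bose-Hubbard ring threaded by an explicit flux.

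## I. Introduction

In a mixture of two condensates, a minority component $b$ can occupy the vortex cores of a majority component $a$ and give them a mass [1,2]. Two such cores form a double well for $b$. This suggests a realization of the BJJ, which is usually described by the two-site Bose-Hubbard (BH) model [3,4].

Pola *et al.* [5] studied this possibility for a vortex dipole. Bellettini, Richaud and Penna [6] simulated a co-rotating pair and found the complete BJJ phase portrait. Their analytical model treats $a$ as a fixed potential and uses Gaussian modes. To match the simulations, its interaction parameter had to be divided by factors as large as 13, and its frequencies were still off by factors up to 1.6. Bellettini and Penna [7] later observed tunneling in vortex necklaces numerically.

Two other lines of work are relevant. Johnson *et al.* [8] and Chaviguri *et al.* [9] built Hubbard models for impurities in a vortex lattice. Reference [8] showed that the deformation of $a$ lowers the on-site interaction, assuming that it follows the impurities instantaneously. On the mathematical side, Sacchetti and Bambusi [10,11] justified few-mode approximations for one condensate in a *prescribed* potential. Their results do not apply when the wells are themselves a rotating excited state of a second field. To our knowledge, the Josephson dynamics of vortex cores has not been derived from the field equations.

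In this paper we give such a derivation, with error bounds and with asymptotically exact parameters. The proof rests on a separation of scales. The stiffness of the vortex configuration is at least an inverse power of the disk radius, whereas the tunneling is exponentially weak. Energy conservation then controls the vortices for all times, and their response can be eliminated by a change of phase.

Section II introduces the equations and Section III states the results. Section IV derives the BH model. We compare with Ref. [6] in Section V and conclude in Section VI. The Appendices contain the analysis of the vortex state.

## II. Gross-Pitaevskii dynamics and vortex configuration

We use the coupled Gross-Pitaevskii equations (GPEs) of Ref. [6], with masses $m_a,m_b$ and planar couplings $g_a/L_z$, $g_b/L_z$, $g_{ab}/L_z$. Let $n_a$ be the bulk density of $a$. We measure densities in units of $n_a$, energies in $\mu_a=g_an_a/L_z$, times in $\hbar/\mu_a$ and lengths in $\xi=\hbar/\sqrt{2m_a\mu_a}$. In a frame rotating at frequency $\Omega$, the fields $\psi$ of $a$ and $\chi$ of $b$ obey

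$$
\begin{aligned}
i\dot\psi&=\big(-\Delta-\Omega L_3+|\psi|^2-1+\gamma|\chi|^2\big)\psi,\\
i\dot\chi&=\big(-\Delta/m-\Omega L_3+\gamma(|\psi|^2-1)+\beta|\chi|^2\big)\chi .
\end{aligned}\tag{1}
$$

Here $m=m_b/m_a$, $\gamma=g_{ab}/g_a$ and $\beta=g_b/g_a$ are positive, and $L_3=-i\,x^\perp\!\cdot\nabla$. Both fields vanish on the wall $|x|=R$. Solutions with data in $H^2\cap H^1_0$ are global [12]. They conserve $N=\int|\chi|^2=N_b/(n_a\xi^2)$ and the energy

$$
\begin{aligned}
\mathcal H&=F(\psi)+\int\Big[\frac{|\nabla\chi|^2}{m}-\Omega\chi^*L_3\chi+\gamma(|\psi|^2-1)|\chi|^2+\frac\beta2|\chi|^4\Big],\\
F(\psi)&=\int\Big[|\nabla\psi|^2-\Omega\psi^*L_3\psi+\tfrac12(1-|\psi|^2)^2\Big].
\end{aligned}\tag{2}
$$

We identify the plane with $\mathbb C$, set $\Omega=2\omega/R^2$ and $A=\omega x^\perp/R^2$, and let $R\to\infty$. Point vortices at positions $Rb_k$ have the energy

$$
\mathcal W(b)=2\pi\Big[-\sum_{k\ne l}\ln|b_k-b_l|+\sum_{k,l}\ln|1-b_k\bar b_l|+\omega\sum_k(|b_k|^2-1)\Big].\tag{3}
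$$

The polygon $a_k=r\zeta^k$, with $\zeta=e^{2\pi i/n}$ and $k=0,\dots,n-1$, is a critical point of $\mathcal W$ when

$$
\omega r^2=\frac{n-1}{2}+\frac{nr^{2n}}{1-r^{2n}} .
$$

We fix $\omega$ in this way and assume:

**(S)** $r<1/2$, and the Hessian of $\mathcal W$ at the polygon is positive definite apart from the rigid rotation.

Condition (S) holds for the pair if $r\le0.46$, and for $3\le n\le6$ if $r$ is small (Appendix C). We also assume $\lambda:=m\gamma\le1$, which prevents $b$ atoms from binding to the wall. The simulations of Ref. [6] have $\lambda=0.63$ and $r=0.22$ or $0.31$.

## III. Results

The BH parameters are built from one isolated vortex $V=f(|x|)\,x/|x|$, which solves $\Delta V+(1-|V|^2)V=0$. Let $\varphi>0$ be the normalized ground state of $-\Delta-\lambda(1-f^2)$ and let $-\kappa^2$ be its energy. At large distance $\varphi\simeq\mathcal A\,K_0(\kappa|x|)$, where

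$$
2\pi\mathcal A=\lambda\int(1-f^2)\,\varphi\,e^{\kappa e\cdot x}\,d^2x
$$

for any unit vector $e$. Define the screening function $s(\lambda)$ and the interaction $U$ by

$$
(1-s)\int\varphi^4=\min_{\sigma}\int\Big[(\varphi^2-2f^2\sigma)^2+2f^2|\nabla\sigma|^2\Big],\qquad U=(\beta-s\gamma^2)\int\varphi^4 ,\tag{4}
$$

with $\sigma$ real. The integrand cannot vanish identically, and $\sigma=0$ is not optimal. Hence $0<s<1$.

We write $\langle u,v\rangle=\int u^*v$ and $(u,v)=\mathrm{Re}\langle u,v\rangle$. The norm $\|\cdot\|$ is that of $H^1$. The symbol $O_*(\epsilon)$ denotes a quantity bounded by $R^C\epsilon$, with $C$ independent of $R$ and $t$.

**Theorem.** *Assume (S) and $\lambda\le1$, and fix $M>1$. For all large $R$, Eqs. (1) have a stationary solution $(\Psi,0)$ with $n$ vortices at $x_k=\zeta^kx_0$, where $x_k/R\to a_k$. It has the following properties.*

*(i) The $n$ lowest levels of $H_b=-\Delta/m-\Omega L_3+\gamma(|\Psi|^2-1)$ are separated from the others by a gap independent of $R$. Their mean is $\bar E=-\kappa_R^2/m$, with $\kappa_R\to\kappa$. Their eigenspace has an orthonormal basis $\varphi_k$ with $\varphi_k(x_k+\cdot)\to\varphi$. Put $T_{kl}=\langle\varphi_k,(H_b-\bar E)\varphi_l\rangle$, $J=|T_{10}|$ and $d=|x_1-x_0|$. Then*

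$$
J=\frac{2\pi\mathcal A^2}{m}K_0(\kappa_Rd)\,[1+o(1)],\qquad \frac{T_{k+1,k}}{J}\to-e^{i\vartheta},\qquad\vartheta=m\omega r^2\sin\frac{2\pi}{n},\tag{5}
$$

*and all entries other than those between neighbors are $o(J)$.*

*(ii) There is a real symmetric circulant matrix $U_{kl}\to U\delta_{kl}$ for which the following holds. Consider any solution with $J/M\le N\le MJ$ and*

$$
\|\psi(0)-\Psi\|+\Big\|\chi(0)-\sqrt N\sum_kz^0_k\varphi_k\Big\|\le N^{7/8},\qquad|z^0|=1 .
$$

*For all times, up to a common rotation and one overall phase for each field,*

$$
\|\psi(t)-\Psi\|+\Big\|\chi(t)-\sqrt N\sum_kz_k(t)\varphi_k\Big\|=O_*(N^{7/8}),\tag{6}
$$

*where $z(0)=z^0+O_*(N^{3/8})$ and*

$$
i\dot z_k=\sum_lT_{kl}z_l+N\sum_lU_{kl}|z_l|^2z_k+O_*(J^{5/4}).\tag{7}
$$

Since $J$ is exponentially small in $R$, so is the remainder in Eq. (7) relative to the other terms. By Eq. (6), the population of core $k$ is $N[|z_k|^2+O_*(N^{3/8})]$. The range of $N$ is the one in which tunneling and interaction compete, and it contains every fixed value of the parameter $\Gamma=2J/(UN)$ of Ref. [6] when $U\neq0$. The initial data may contain sound waves whose amplitude is much larger than the static deformation of the cores, which is of order $N$.

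For the pair, let $D=|z_0|^2-|z_1|^2$, $2\theta=\arg z_0-\arg z_1$ and $U_R=U_{00}-U_{01}\to U$. Without its remainder, Eq. (7) is the BJJ system

$$
\dot D=2J\sqrt{1-D^2}\sin2\theta,\qquad\dot\theta=-\frac{U_RN}{2}D-\frac{JD\cos2\theta}{\sqrt{1-D^2}},\tag{8}
$$

which conserves $H_{mf}=U_RND^2/4-J\sqrt{1-D^2}\cos2\theta$.

**Corollary.** *For $n=2$, the GPE solution conserves $H_{mf}/J$ up to $O_*(J^{1/20})$ for $Jt\le J^{-1/5}$. If it starts on a periodic orbit of Eq. (8), at a fixed distance from separatrices and fixed points, it follows the solution of Eq. (8) within $O_*(J^{1/20})$ for $Jt\le J^{-1/10}$. For every $n$, it follows the BH ring with an exponentially small error for $Jt\le cR$, with some $c>0$.*

In particular, the GPEs have plasma, $\pi$ and self-trapped oscillations lasting exponentially many periods. In physical units the parameters are

$$
J\simeq\frac{\pi\hbar^2\mathcal A^2}{m_b\xi^2}K_0(\kappa_Rd),\qquad U=\frac{1}{L_z\xi^2}\Big(g_b-s(\lambda)\frac{g_{ab}^2}{g_a}\Big)\int\varphi^4 .\tag{9}
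$$

## IV. Theoretical modelling: derivation of the BH equations

### A. The rotating vortex state

Let $\eta>0$ be the vortex-free stationary solution, which equals 1 up to exponentially small terms away from the wall. Fix $r'$ with $2r<r'<1$. Write $j(v)=\mathrm{Im}(v^*\nabla v)$, and let $\Pi_b(y)$ be the unimodular phase factor of $\prod_k(y-b_k)/(1-\bar b_ky)$.

**Lemma 1.** *There is a critical point $\Psi=\rho e^{iS}$ of $F$ with $\Psi(\zeta x)=\Psi(x)$, uniformly bounded derivatives, and zeros $x_k$ as in the Theorem. Let $\ell(x)$ be the distance to the nearest zero. Up to constant phases:*

*(a) $\Psi(x_k+\cdot)\to V$ locally, with all derivatives.*

*(b) $\sup_{\ell>L}\big(|\rho/\eta-1|+|\nabla S|\big)\to0$ as $R\to\infty$ and then $L\to\infty$.*

*(c) $|1-\rho^2|\le C(1+\ell)^{-3/2}$ for $|x|\le r'R$.*

*(d) In the variable $y=x/R$, $j(\Psi)\to j(\Pi_a)$ in $L^1_{\rm loc}$. On compact sets avoiding the $a_k$, $\Psi\to\Pi_a$ in $H^1$ and $R(1-\rho^2)\to0$ in $L^2$.*

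The quadratic part of $F(\Psi+u)$ is $Q(u)=(u,\mathcal Lu)$, where

$$
\mathcal Lu=(-\Delta-\Omega L_3+\rho^2-1)u+2\Psi\,\mathrm{Re}(\Psi^*u).
$$

Its kernel contains the symmetry modes $i\Psi$ and $iL_3\Psi$.

**Lemma 2.** *If $(u,i\Psi)=(u,iL_3\Psi)=0$, then $Q(u)\ge R^{-C}\|u\|^2$.*

The lemmas are proved in Appendices A and B.

### B. Space modes and tunneling amplitude

We prove part (i) by the interaction-matrix method [13], adapted to long-range wells in a rotating frame. Write

$$
mH_b=H_B-W,\qquad H_B=(-i\nabla-mA)^2,\qquad W=\lambda(1-\rho^2)+m^2|A|^2 .
$$

The effective magnetic field is $B=2m\omega/R^2$.

*Gap.* Use a smooth partition of unity made of the disks $|x-x_k|<\sqrt R$ and an exterior region. The localization error is $O(1/R)$. In each disk, after a gauge transformation, the operator differs by $o(1)$ from $-\Delta-\lambda(1-f^2)$. In the exterior, Lemma 1(b) and the diamagnetic inequality bound it from below by

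$$
(1-\lambda)(-\Delta)+\lambda(-\Delta+\eta^2-1)-o(1)\ge-o(1).
$$

The second bracket is nonnegative because it annihilates $\eta>0$. Thus $mH_b$ has at most $n$ levels below $-\kappa^2+c$, for some $c>0$.

*Single-well states.* Let $W_k$ equal $W$ on the part of $|x|<r'R$ nearest to $x_k$, and zero elsewhere. Let $\Phi_k$ be normalized ground states of $H_B-W_k$ in the whole plane, related by rotation and positive at $x_k$. Call their energy $-k_R^2$. Lemma 1(a,c) gives $k_R\to\kappa$ and $\Phi_k(x_k+\cdot)\to\varphi$.

By Kato's inequality, $|\Phi_k|$ is a subsolution of $-\Delta+k_R^2-C|z|^{-3/2}$, with $z=x-x_k$. For large $C'$ and large $|z|$, the function $|z|^{-1/2}e^{-k_R|z|}(1-C'|z|^{-1/2})$ is a supersolution. Therefore

$$
|\Phi_k(x_k+z)|\le C(1+|z|)^{-1/2}e^{-k_R|z|}.\tag{10}
$$

For $l\ne k$, the support of $W_l$ lies at distance at least $d/2$ from $x_k$. Treating $|x-x_l|<d/4$ and its complement separately, we obtain

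$$
\int|W_l||\Phi_k|^2\le Cd^{-3/2}e^{-k_Rd}=o(\epsilon),\qquad\epsilon:=K_0(k_Rd).\tag{11}
$$

*Levels.* For $q=0,\dots,n-1$, take the trial state $n^{-1/2}\sum_k\zeta^{qk}\Phi_k$, cut off smoothly just inside $|x|=r'R$. These states lie in different rotation sectors. The cutoff contributes $O_*(e^{-2k_R(r'-r)R})=o(\epsilon)$ to energies and squared residuals, because $r'>2r$. Inside the cutoff,

$$
(mH_b+k_R^2)\Phi_k=-\sum_{l\ne k}W_l\Phi_k ,
$$

so the squared residual is $o(\epsilon)$ by Eq. (11). Each sector therefore contains exactly one low level. By the Kato–Temple inequality [14], this level equals the Rayleigh quotient up to $o(\epsilon)$.

Project the trial states onto these eigenstates, normalize, and invert the sum over $q$. This defines $\varphi_k$, which differs from the cut-off $\Phi_k$ by $O_*(\sqrt\epsilon)$ in $H^1$. The terms $\langle\Phi_j,W_l\Phi_k\rangle$ with $l\ne j,k$ are $o(\epsilon)$, by Eq. (11) and the Cauchy–Schwarz inequality. Hence

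$$
\kappa_R^2=k_R^2+o(\epsilon),\qquad T_{kk}=0,\qquad mT_{jk}=-\langle\Phi_j,W_j\Phi_k\rangle+o(\epsilon)\quad(j\ne k).\tag{12}
$$

*Matrix element.* We have $\Phi_k=G\,W_k\Phi_k$, where $G=(H_B+k_R^2)^{-1}$ is given by Mehler's formula,

$$
G(x,x')=e^{im\int_{x'}^xA\cdot dl}\int_0^\infty\frac{B\,dt}{4\pi\sinh Bt}\exp\Big[-k_R^2t-\frac B4|x-x'|^2\coth Bt\Big].
$$

The phase is integrated along the straight segment. The $t$ integral is at most $K_0(k_R|x-x'|)/2\pi$. It is asymptotic to this bound when $|x-x'|$ is of order $R$, since then $t$ of order $R$ dominates and $B^2t|x-x'|^2\to0$.

Take $j=k+1$, and let $e$ be the limiting direction from $x_k$ to $x_j$. For fixed $z$ and $z'$,

$$
G(x_j+z,x_k+z')/\epsilon\to(2\pi)^{-1}e^{i\vartheta}e^{-\kappa e\cdot(z-z')} .
$$

Integrating over $z'$ gives $\Phi_k(x_j+z)/\epsilon\to\mathcal Ae^{i\vartheta}e^{-\kappa e\cdot z}$. Integrating over $z$ then gives $\langle\Phi_j,W_j\Phi_k\rangle/\epsilon\to2\pi\mathcal A^2e^{i\vartheta}$.

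Both limits hold by dominated convergence. Indeed, Eq. (10) and Lemma 1(c) bound the integrands by $C(1+|z|)^{-2}e^{-\kappa(|z|\pm e\cdot z)/2}$, which is integrable because its angular average decays as $|z|^{-5/2}$. The same bound makes the entries between non-neighbors $o(\epsilon)$. This proves (i). It also shows that overlap integrals between different $\varphi_k$ are $O_*(\sqrt J)$.

### C. Mean-field equations

We now prove part (ii). Put $\delta=N^{7/8}$.

*Confinement.* As in the modulation method [15], choose a phase $\alpha(t)$ and a rotation angle $\Theta(t)$ so that, after removing them,

$$
\psi=\Psi+u,\qquad(u,i\Psi)=(u,iL_3\Psi)=0 .
$$

The implicit function theorem allows this while $\psi$ is within $R^{-C}$ of the orbit of $\Psi$. In the same frame write $\chi=\sqrt N\sum_kc_k\varphi_k+\chi_\perp$, with $\chi_\perp$ orthogonal to the $\varphi_k$. Expanding Eq. (2), and using Lemma 2, the gap and the Sobolev inequality,

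$$
\mathcal H-F(\Psi)-\bar EN\ge R^{-C}\|u\|^2+c\|\chi_\perp\|^2-C\Big[NJ+\|u\|^3+\|u\|\big(N+\|\chi_\perp\|^2\big)\Big]
$$

as long as $\|u\|\le1$. The left side is conserved and is initially $O(\delta^2)$. A continuity argument gives

$$
\|u\|+\|\chi_\perp\|=O_*(\delta)\quad\text{for all }t.\tag{13}
$$

*Projected equations.* The equation for $u$ is

$$
i\dot u=\mathcal Lu+\gamma|\chi|^2\Psi+(\dot\alpha-\dot\Theta L_3)(\Psi+u)+O_*(\delta^2),\tag{14}
$$

with the remainder measured in $L^2$. Differentiating the two orthogonality conditions gives $\dot\alpha,\dot\Theta=O_*(\delta)$.

The equation for $\chi$ acquires the term $-\dot\Theta L_3\chi$. We project it on $\varphi_k$ and set $\nu_k=|\varphi_k|^2\Psi$ and $I=\int|\varphi_k|^4$:

$$
i\dot c_k=E(t)c_k+\sum_lT_{kl}c_l+\big[\beta NI|c_k|^2+2\gamma(\nu_k,u)\big]c_k+O_*(N^{5/4}).\tag{15}
$$

Here $E=\bar E-\dot\Theta\langle\varphi_k,L_3\varphi_k\rangle$ is real and independent of $k$. The largest omitted terms come from $u\chi_\perp$ and $\dot\Theta\chi_\perp$, and are $O_*(\delta^2/\sqrt N)=O_*(N^{5/4})$. The overlap terms, and the cubic terms containing $\chi_\perp$, are $O_*(N^{11/8})$.

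*Elimination of the majority component.* The term $(\nu_k,u)$ is at least as large as the direct interaction, so it must be computed. Let $\bar\nu$ be the mean of the $\nu_k$. The difference $\nu_k-\bar\nu$ has no component invariant under rotation by $2\pi/n$, whereas the kernel of $\mathcal L$ is invariant. By Lemma 2 we can therefore solve

$$
\mathcal Lp_k=\nu_k-\bar\nu,\qquad\|p_k\|=O_*(1),
$$

with $p_k$ orthogonal to all invariant functions. In particular $p_k$ is orthogonal to $\Psi$ and $L_3\Psi$. Pairing Eq. (14) with $p_k$ yields

$$
(\nu_k-\bar\nu,u)=-\gamma N\sum_l(p_k,\nu_l)|c_l|^2+\frac{d}{dt}(p_k,iu)+O_*(N^{11/8}).\tag{16}
$$

The first term is the static response of the vortices. Everything else, including sound and vortex vibrations, is a total derivative up to the remainder. We remove it by defining

$$
z_k=c_k\exp\big[i\Lambda(t)+2i\gamma(p_k,iu)\big],\qquad\dot\Lambda=E+2\gamma(\bar\nu,u).
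$$

The $k$-dependent phase is $O_*(\delta)$, so it changes the hopping term only by $O_*(J\delta)$. Equations (15) and (16) become Eq. (7), with

$$
U_{kl}=\beta I\delta_{kl}-2\gamma^2(p_k,\nu_l).
$$

This matrix is symmetric because $(p_k,\nu_l)=(p_k,\mathcal Lp_l)$. Appendix B3 shows that

$$
2(p_k,\nu_l)\to(\delta_{kl}-1/n)\,s\int\varphi^4.\tag{17}
$$

The part proportional to $1/n$ only changes the common phase, and we absorb it in $\Lambda$. Then $U_{kl}\to U\delta_{kl}$. Equation (6) follows from Eq. (13), and the Theorem is proved. ∎

*Proof of the Corollary.* In the time $Jt$, Eq. (7) has bounded coefficients and a forcing $\epsilon'=O_*(J^{1/4})$. Also $|z|^2=1-O_*(N^{3/4})$. Gronwall's inequality gives the statement for general $n$.

For $n=2$ the unforced flow on the Bloch sphere is integrable. The forcing changes $H_{mf}/J$, and hence the action, by $O(\epsilon'Jt)$. Near a regular periodic orbit the frequency is a smooth function of the action, so the angle changes by $O(\epsilon'(1+Jt)^2)$. These bounds give the two stated time ranges. ∎

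## V. Discussion: comparison with the Gaussian model

*Tunneling.* The hopping amplitude of Ref. [6] decays as a Gaussian in $d$. Equation (5) shows that the true decay is $d^{-1/2}e^{-\kappa_Rd}$. The barrier between two vortices has the finite height $\gamma$, so the harmonic approximation fails in the region that determines $J$.

*Interaction.* Freezing the vortices amounts to setting $s=0$ in Eq. (4). This misses a finite fraction of the direct interaction, however small the filling. The mechanism is the core deformation identified in Ref. [8]. Since $s<1$, the junction is repulsive for every miscible mixture. It is attractive exactly when $g_{ab}^2/(g_ag_b)>1/s(\lambda)$. In either case, Eq. (8) shows that atoms loaded into one core are self-trapped when $|U_R|N>4J$.

For the $^{23}$Na–$^{39}$K mixture of Ref. [6], $\gamma^2/\beta=1.60$, so the bare interaction is multiplied by $1-1.60\,s$. The reduction factors 11 and 13, fitted there at $N_b=450$ and $1000$, correspond to $s=0.57$ and $0.58$.

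A rough estimate, which is not part of the Theorem, gives a similar value. Take $1-f^2\approx e^{-|x|^2/4}$, which respects the identity $\int(1-f^2)^2=2\pi$. Take also $\varphi^4\propto e^{-|x|^2/t}$ and $\sigma\propto\varphi^2$ in Eq. (4). With $y=4/(4+t)$,

$$
s\approx\frac{2t(1-y)^2}{1-y^2+2t\,[\,1-2y+2/(2+t)\,]} .
$$

The Gaussian mode of Ref. [6] has $t\approx3.9$, which gives $s\approx0.58$. This suggests that the large fitted factors reflect a near cancellation between direct repulsion and screening.

The closeness of the numbers is partly accidental, since the estimate is crude and those simulations have $R\approx34$ and sizable fillings. Screening also does not explain the smaller factors, 1 and 5, used there at $N_b=10$ and $50$.

*Necklaces.* For $n\ge3$ the low levels are $\bar E-2J\cos(2\pi q/n-\vartheta)+o(J)$. The rotation frequency tends to zero with $1/R^2$, but the flux $n\vartheta$ stays finite, and it depends only on $n$, $r$ and the mass ratio. For a small triangle in the Na–K mixture, $\vartheta\approx1.47>\pi/3$. The lowest mode of $b$ then carries one unit of winding around the necklace.

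## VI. Conclusions and outlook

We have proved that the populations and phases of filled vortex cores obey the mean-field BH equations in the small-core limit, with no assumption that the vortices are frozen or respond adiabatically. For a pair, the Josephson dynamics seen in Ref. [6] persists for exponentially many periods, with the parameters of Eq. (9). For necklaces the same proof gives a BH ring with a flux.

The result has limits. It concerns the GPEs, and so neglects quantum fluctuations. It requires a filling $N$ comparable with $J$ and initial data within $N^{7/8}$ of the junction states. We have not quantified how large $R$ must be, nor the rate at which $\kappa_R\to\kappa$. Natural next steps are fillings of order one, where the binding energy depends on the population, and the case $\lambda>1$, where the wall supplies additional bound states.

## Appendix A: The rotating state

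Local minimizers with vortices in a rotating disk go back to Serfaty [16]. We construct the one needed here. In the variable $y=x/R$, let

$$
\mathcal E(v;\mathcal D)=\int_{\mathcal D}\Big[|\nabla v|^2+\tfrac12R^2(1-|v|^2)^2\Big].
$$

We use two known results.

**(K1)** [17]. If $\mathcal E(v;\mathcal D)\le2\pi n\ln R+C$ on a disk $\mathcal D$, a subsequence of $\mathrm{curl}\,j(v)$ converges to $2\pi\sum_id_i\delta_{b_i}$, with integers satisfying $\sum|d_i|\le n$. The convergence is in the flat norm, which is dual to Lipschitz functions vanishing on $\partial\mathcal D$. If the limit on a disk of radius $\varepsilon$ is one unit vortex at its center, then $\liminf[\mathcal E-2\pi\ln(\varepsilon R)]\ge c_0$, where $c_0$ is the core energy of Ref. [18].

**(K2)** [19,20]. An entire solution of $\Delta u+(1-|u|^2)u=0$ with $\int(1-|u|^2)^2<\infty$ has this integral equal to $2\pi(\deg u)^2$. If $\deg u=1$, it equals $V$ up to a translation and a phase.

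### 1. Construction

The splitting of Ref. [21] gives $F(\eta v)=F(\eta)+\mathcal G(v)$, where

$$
\mathcal G(v)=\int\Big[\eta^2|\nabla v|^2+\tfrac12R^2\eta^4(1-|v|^2)^2-2\omega\eta^2\,y^\perp\!\cdot j(v)\Big]d^2y .
$$

Let $\mathcal D=\{|y|<r'\}$. We minimize $F$ over invariant $\psi=\eta v$ whose vorticity on $\mathcal D$ lies within a small flat distance $\delta_0$ of some rotation of $2\pi\sum_k\delta_{a_k}$. This set is weakly closed, so a minimizer $\Psi$ exists. Inserting optimal cores into $\Pi_a$ gives

$$
\mathcal G(v)\le n(2\pi\ln R+c_0)+\mathcal W(a)+o(1).\tag{A1}
$$

On $\mathcal D$ the rotation term equals $\omega\int(|y|^2-r'^2)\,\mathrm{curl}\,j+o(1)$, which the constraint bounds. Outside $\mathcal D$ it is bounded by half of the positive terms plus a constant. Thus (K1) applies. The constraint forces the limit to consist of $n$ unit vortices $b_k$ close to a rotated polygon.

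The lower bound in (K1) shows that the energy outside the disks $|y-b_k|<\varepsilon$ stays bounded. There $v$ converges weakly to $\Pi_be^{i\tau}$, with $\tau$ single-valued. The current $j(\Pi_b)$ and the field $y^\perp$ are divergence-free and tangent to the wall, so their cross terms with $\nabla\tau$ drop out. Lower semicontinuity, followed by $\varepsilon\to0$, gives

$$
\liminf\big[\mathcal G(v)-n(2\pi\ln R+c_0)\big]\ge\mathcal W(b)+\int|\nabla\tau|^2 .
$$

By Eq. (A1) and (S), $b$ is a rotated polygon and $\tau$ is constant. The constraint is therefore inactive, and by symmetry $\Psi$ is a critical point of $F$. We rotate it so that $b=a$.

All the inequalities above are saturated. Outside the small disks and up to the wall, $\eta\nabla v\to\nabla\Pi_a$ and $R\eta^2(1-|v|^2)\to0$ in $L^2$. Inside each of them,

$$
\limsup\big[\mathcal E-2\pi\ln(\varepsilon R)\big]\le c_0+o_\varepsilon(1),\tag{A2}
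$$

where $o_\varepsilon(1)\to0$ as $\varepsilon\to0$.

### 2. Profiles

We return to the variable $x$. The maximum principle gives $\rho^2\le1+\max|A|^2$, and elliptic estimates bound all derivatives of $\Psi$ and $v$. Outside the small disks the energy of $v$ on unit balls tends to zero. Hence $|v|\to1$ and $\nabla v\to0$ uniformly there. Each small disk has degree one and contains a zero $x_k$.

Let $P=\int(1-\rho^2)^2d^2x$ over one small disk. Following the idea of Ref. [22], we apply (K1) with $R/t$ in place of $R$, for $t>1$, and subtract the result from Eq. (A2):

$$
\tfrac12(1-t^{-2})\limsup P\le2\pi\ln t+o_\varepsilon(1).
$$

Letting $\varepsilon\to0$ and then $t\to1$ gives $\limsup P\le2\pi$.

Any limit of $\Psi(x_k+\cdot)$ is an entire solution with a zero. By (K2) it has degree $\pm1$ and exhausts $P$. Thus $\rho\to1$ uniformly in the rest of the disk as $\ell\to\infty$, and the degree is $+1$. This proves (a). Limits of translates with $\ell\to\infty$ inside the small disks are unimodular solutions, hence constant, which completes (b).

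On a circle of radius $t\in[L,\varepsilon R]$ around $x_k$,

$$
\oint\rho^2|\nabla S|^2\ge\frac{4\pi^2}{\oint\rho^{-2}}\ge\frac{2\pi}{t}-\frac{C}{t^2}\oint|1-\rho^2| .
$$

So the circle carries an energy of at least $2\pi/t-Ct^{-3}$. By Eq. (A2), every dyadic annulus then has bounded energy. This makes $j(\Psi)$ uniformly integrable in $y$ and completes (d).

For (c), take a ball of radius $c\ell$ around a point $x$ with $\ell\ge L$. On it $\|\nabla S\|_{L^2}\le C$ and $\mathrm{div}[\rho^2(\nabla S-A)]=0$, with $\rho^2$ as close to 1 as we wish. The interior Calderón–Zygmund estimate gives $\|\nabla S\|_{L^8}\le C\ell^{-3/4}$ on the half ball. The modulus obeys

$$
\big[-\Delta+\rho(1+\rho)\big](1-\rho)=\rho\big(|\nabla S|^2-2A\cdot\nabla S\big).
$$

The right side is $O(\ell^{-3/2})$ in $L^4$, and $\rho(1+\rho)\ge1$. Comparison with the kernel of $(1-\Delta)^{-1}$, which lies in $L^{4/3}$, proves (c). ∎

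## Appendix B: Stiffness and screening

### 1. Preliminaries

Outside the cores write $w=\Psi(\sigma+i\tau)$. Using the equation for $\Psi$ and integrating by parts,

$$
\begin{aligned}
Q(w)&=\sum_kQ_{k,L}(w)+\mathcal O_L(w)+4\int_{\ell>L}\rho^2\sigma(\nabla S-A)\cdot\nabla\tau,\\
\mathcal O_L(w)&=\int_{\ell>L}\Big[\rho^2\big(|\nabla\sigma|^2+|\nabla\tau|^2\big)+2\rho^4\sigma^2\Big].
\end{aligned}\tag{B1}
$$

Here $Q_{k,L}$ is $\int|\nabla w|^2$ over $|x-x_k|<L$, plus lower-order and boundary terms that are compact on $H^1$. It is unchanged by $w\to w+ic\Psi$ for real $c$.

Hardy's inequality in the wall layer gives $\int_{\ell>L}\rho^2\sigma^2\le C\mathcal O_L$. By Lemma 1(b), the last term of $Q$ is therefore at most $\epsilon_L\mathcal O_L$ in modulus for large $R$, where $\epsilon_L\to0$ as $L\to\infty$. We use the seminorm

$$
[w]^2=\mathcal O_1(w)+\sum_k\min_{c_k\in\mathbb R}\|w-ic_k\Psi\|^2_{H^1(|x-x_k|<2)} .
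$$

Let $Q_\infty$ be the form (B1) for the single vortex $V$. We use the following theorem.

**(K3)** [23]. On functions with $\int[\,|\nabla w|^2+(1-f^2)|w|^2+(\mathrm{Re}\,V^*w)^2]<\infty$, the form $Q_\infty$ is nonnegative and vanishes only on the span of $\partial_1V$ and $\partial_2V$.

This extends to all $w$ of finite seminorm, with $iV$ added to the kernel. Indeed, the radial and nonradial parts of $\sigma+i\tau$ decouple. The nonradial part belongs to the class in (K3), by the angular Poincaré inequality. On the radial part $Q_\infty=\int[f^2(\sigma'^2+\tau'^2)+2f^4\sigma^2]$.

We treat vortex displacements by inner variations, as in Ref. [24]. Extend $X=(X_k)\in\mathbb C^n$ linearly to a smooth, compactly supported field $X(y)$ equal to $X_k$ near $a_k$. Set $Z_X=-X\cdot\nabla_y\Psi$. A change of variables gives

$$
F\big(\psi\circ(\mathrm{id}+tX)^{-1}\big)=F(\psi)+tF_1(\psi)+t^2F_2(\psi)+O(t^3).
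$$

The $F_i$ integrate gradient and potential terms over the support of $\nabla X$, which avoids the cores and the wall. They also contain $j(\psi)$ integrated against smooth, compactly supported fields. Insert $\psi=\Psi+tw$. Since $\Psi$ is critical, the terms of order $t^2$ give

$$
Q(Z_X+w)=Q(w)+F_1'(\Psi)w+F_2(\Psi).\tag{B2}
$$

Suppose that $|X|$ and $[w]$ are bounded. In the variable $y$, along a subsequence, $\nabla\tau$ converges weakly away from the cores to $\nabla\tau_\infty$, with $\tau_\infty\in H^1$. Moreover $R\sigma$ is bounded in $L^2$ there. By Lemma 1(b,d), all terms of $F_1'(\Psi)w$ containing $\sigma$ tend to zero, and the cores contribute $O(1/R)$. So the last two terms of Eq. (B2) converge to their values at $\Pi_a$, with $w=i\tau_\infty\Pi_a$.

Now apply the same change of variables to $\Pi_ae^{it\tau_\infty}$, whose renormalized energy is $\mathcal W(a)+t^2\int|\nabla\tau_\infty|^2$. The transformed map has vortices at $a+tX$, so its renormalized energy is at least $\mathcal W(a+tX)$. Comparing second-order terms,

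$$
\lim\big[F_1'(\Psi)w+F_2(\Psi)\big]\ge\tfrac12\mathcal W''(X,X)-\int|\nabla\tau_\infty|^2 .\tag{B3}
$$

### 2. Proof of Lemma 2

By Lemma 1(a), any $u$ can be written, modulo $iL_3\Psi$, as $Z_X+w$, where $X$ is orthogonal to the rigid rotation and

$$
\int_{|x-x_k|<1}(x-x_k)\,\mathrm{Re}(\Psi^*w)=0\quad\text{for all }k.\tag{B4}
$$

We claim that for large $R$

$$
Q(Z_X+w)\ge c\big(|X|^2+[w]^2\big).\tag{B5}
$$

Otherwise there is a sequence with $|X|^2+[w]^2=1$ and $\limsup Q(Z_X+w)\le0$. Let $w^{(k)}$ be the local weak limit of $w-ic_k\Psi$ at vortex $k$, with $c_k$ optimal. Lower semicontinuity in Eq. (B1), followed by $L\to\infty$, gives

$$
\liminf Q(w)\ge\sum_kQ_\infty(w^{(k)})+\int|\nabla\tau_\infty|^2 .
$$

With Eqs. (B2) and (B3), the limits satisfy

$$
0\ge\sum_kQ_\infty(w^{(k)})+\tfrac12\mathcal W''(X,X).
$$

By (S) and (K3), $X\to0$ and each $w^{(k)}$ lies in the kernel of $Q_\infty$. Condition (B4) and the choice of $c_k$ force $w^{(k)}=0$.

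The compact terms in $Q_{k,L}$ then tend to zero. Equation (B1) gives $Q(w)\ge c[w]^2-o(1)$, whereas Eq. (B2) gives $\limsup Q(w)\le0$. This contradicts $[w]\to1$ and proves Eq. (B5).

Finally, the Poincaré and Hardy inequalities bound the $H^1$ distance from $u$ to the span of the symmetry modes by $R^C(|X|+[w])$. Lemma 2 follows. ∎

### 3. Proof of Eq. (17)

The source $\nu_l$ exerts almost no force on the vortex. To see this, cut $\varphi_l$ off to the region where $X=X_l$, and pair its eigenvalue equation with $\partial_i\varphi_l$. Up to exponentially small terms,

$$
\gamma\int|\varphi_l|^2\partial_i\rho^2=O(\Omega).
$$

Hence $(\nu_l,Z_X)=O(|X|/R)$. Also $|(\nu_l,w)|\le C[w]$.

Write $p_k=Z_X+w$ modulo the kernel. Since $Q(p_k)=(\nu_k-\bar\nu,p_k)$, Eq. (B5) gives $|X|+[w]\le C$. Now test $\mathcal Lp_k=\nu_k-\bar\nu$ with a fixed compactly supported function $\tilde w$ centered at $x_l$. By Eq. (B2) the contribution of $Z_X$ is $O(1/R)$. The local limit therefore satisfies

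$$
Q_\infty(w^{(l)},\tilde w)=(\delta_{kl}-1/n)\,(\varphi^2V,\tilde w).
$$

Let $\sigma_0$ be the minimizer in Eq. (4), which is radial. Its Euler–Lagrange equation reads $Q_\infty(V\sigma_0,\cdot)=(\varphi^2V,\cdot)$, and it gives $2\int\varphi^2f^2\sigma_0=s\int\varphi^4$. Letting $\tilde w$ approach $V\sigma_0$, we find

$$
2(w^{(l)},\varphi^2V)=(\delta_{kl}-1/n)\,s\int\varphi^4 .
$$

These numbers sum to zero over $l$. Since $(p_k,\nu_l)=(Z_X+w,\nu_l-\bar\nu)$, Eq. (17) follows. ∎

## Appendix C: Verification of condition (S)

The calculation is classical [25]. For $n=2$ put $p=r^2$. Opposite and common displacements of the two vortices decouple.

For opposite displacements, $\mathcal W/2\pi=-\ln p+2\ln(1-p^2)+2\omega p+\text{const}$. Its second derivative in $p$ has the sign of $1-6p^2-3p^4$.

For a common displacement $h_1+ih_2$, the quadratic part of $\mathcal W/2\pi$ is

$$
\Big[2\omega-\frac4{1-p^2}-\frac{4p}{(1-p)^2}\Big]h_1^2+\Big[2\omega-\frac4{1-p^2}+\frac{4p}{(1+p)^2}\Big]h_2^2 .
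$$

The smaller coefficient has the sign of $1-5p+3p^2-7p^3$. Both polynomials are positive for $r\le0.46$.

For general $n$ and $r\to0$, the Hessian multiplied by $r^2$ tends to that of the polygon in the unbounded plane. Its eigenvalues are proportional to $q(n-q)$ and $2(n-1)-q(n-q)$, for $q=0,\dots,n-1$. If $n\le6$, all are positive except the one belonging to the rigid rotation.
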